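\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\id}{id}

\title{Lifting of flat virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lifting of a flat link chooses over- and undercrossings in all its diagrams so that flat Reidemeister moves become Reidemeister moves. I.~Nikonov proved that a flat knot in a fixed surface can be lifted if and only if it is not a proper power. We solve the problem for flat virtual knots and links, where the surface is allowed to change: a flat virtual link can be lifted if and only if it is not periodic. For knots this is a finite test on minimal diagrams.

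We also show that every lifting in the minimal surface of a nonperiodic knot extends to all its virtual diagrams. This gives a description of the flattable virtual knots, and an example of a slice knot with a sibling that is not slice.
\end{abstract}

\section{Introduction}

Forgetting which branch is on top at each crossing turns virtual knots into flat knots. I.~Nikonov~\cite{N} asked when this operation can be inverted by a functorial map, that is, on all diagrams of a flat knot at once and compatibly with the moves. He called such a map a \emph{lifting}, and the resulting knots \emph{flattable}. Using a theorem of J.~Hempel~\cite{Hem}, he proved that a flat knot in a \emph{fixed} surface can be lifted if and only if its homotopy class is not a proper power~\cite[Theorem 8]{N}. The stackings of L.~Louder and H.~Wilton~\cite{LW} are a related notion for loops in graphs.

In the virtual theory, the paper~\cite{N} lifts one nontrivial closed flat knot, with three crossings, by means of its based matrix. We know of no general criterion in this setting. The criterion for a fixed surface is no longer valid, as the following example shows.

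\begin{example}
Suppose that the Gauss diagram of a flat knot is invariant under a half-turn. Take two opposite points of the circle and join them by a virtual second Reidemeister move, pushing both strands to their left. The new diagram is again symmetric, and the symmetry exchanges the two strands of the move. A lifting would have to put one of them on top, so there is no lifting. This can happen for a knot which is not a proper power (Example~\ref{ex:symmetric}).
\end{example}

We prove that symmetry is the only obstruction. Call a flat virtual link \emph{periodic} if it can be drawn on a surface so that a finite order diffeomorphism of the surface rotates its components along themselves, not all trivially (Definition~\ref{def:periodic}). The diffeomorphism may be the identity, so proper powers are periodic.

\begin{theorem*}
A flat virtual link can be lifted if and only if it is not periodic. A flat virtual knot can be lifted if and only if it is not a cable and none of its minimal Gauss diagrams has a rotational symmetry.
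\end{theorem*}

The main difficulty is that a stabilized surface has many pinch maps onto the minimal one, and they pull back different crossing data. We show that for a nonperiodic link these maps can be chosen coherently with all homotopies and destabilizations. It follows that every lifting in the minimal surface extends to the virtual diagrams. This gives a necessary and sufficient condition for a virtual knot to be flattable, as asked in~\cite[Section 5, Question 5]{N}. It also gives a negative answer to the question of whether a sibling of a slice knot must be slice~\cite[Section 5, Question 4]{N}.

The paper is organized as follows. Section~\ref{sec:liftings} contains the definitions and the proof that periodic links have no liftings. In Section~\ref{sec:projections} we construct the projections to the minimal surface. Section~\ref{sec:liftable} is devoted to the criterion for links and for knots, and Section~\ref{sec:flattable} to flattable and sibling knots. We end with open questions.

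\section{Liftings and height orders}\label{sec:liftings}

\subsection{Flat virtual links}

Surfaces are oriented, maps are smooth, and diffeomorphisms preserve orientation. Links are oriented and have numbered components. The trivial element of a group counts as a proper power.

Let $S=S_1\sqcup\dots\sqcup S_n$, where $S_i=\R/\Z$. A \emph{representative} is a pair $(F,\gamma)$, where $F$ is a closed surface and $\gamma=\gamma_1\sqcup\dots\sqcup\gamma_n\colon S\to F$ is a map whose image meets every component of $F$. The map need not be an immersion. We denote its image by $\gamma$ too.

Let $c\subset F\setminus\gamma$ be a simple closed curve. Remove a thin open collar of $c$ and discard the components that miss $\gamma$. Denote the result by $F'$, and let $F_c$ be $F'$ with its boundary capped by disks. The pair $(F_c,\gamma)$ is a \emph{destabilization} of $(F,\gamma)$. A \emph{flat virtual link} is a class of representatives modulo diffeomorphisms, homotopies and destabilizations. This agrees with the definition by diagrams~\cite{CKS,T}, a diagram being the Gauss diagram of a generic representative. Capping a regular neighbourhood of a generic curve gives the \emph{Carter surface} of the diagram. The caps are its \emph{faces}.

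\begin{definition}[\cite{N}]
A \emph{lifting} of a flat virtual link $L$ is a choice of the upper branch at every crossing of every diagram of $L$, with two properties.
\begin{enumerate}
\item The choice is preserved by isomorphisms of Gauss diagrams, that is, by planar isotopies and detour moves.
\item Every flat Reidemeister move becomes a Reidemeister move. Thus surviving crossings keep their upper branches, the same strand is on top at both crossings of a second move, and the three strands of a third move are linearly ordered.
\end{enumerate}
A \emph{lifting in a surface $F$} is defined in the same way for the generic curves of one homotopy class in $F$, with isotopies in place of isomorphisms.
\end{definition}

A \emph{double point} of $\gamma$ is an ordered pair $(x,y)$ of distinct points of $S$ with $\gamma(x)=\gamma(y)$. If $x,y\in S_i$, the arc from $x$ to $y$ gives a loop, the \emph{half} from $x$ to $y$.

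Let $\gamma$ be a knot in $F$ with homotopy class $\kappa\in G=\pi_1(F)$. Join the base point to $\gamma(x)$ so that the knot, read from $x$, represents $\kappa$. The half from $x$ to $y$ then gives an element $h(x,y)\in G$, defined up to conjugation by the centralizer of $\kappa$. Call $P\subset G$ a \emph{$\kappa$-cone} if each of the sets $H=P$ and $H=G\setminus P$ satisfies
\[
HH\subset H,\qquad \kappa^{-1}HH\subset H,\qquad \kappa H^{-1}=G\setminus H .
\]
For example, a homomorphism $\phi\colon G\to\Z$ with $\phi(\kappa)=1$ gives the cone $\{g\mid\phi(g)\ge1\}$.

\begin{theorem}[{\cite[Section 4.4.1]{N}}]\label{thm:fixed}
The knot $\gamma$ can be lifted in $F$ if and only if $\kappa$ is not a proper power. In this case the liftings in $F$ are exactly the rules
\[
x\text{ is above }y\iff h(x,y)\in P,
\]
where $P$ is a $\kappa$-cone.
\end{theorem}

\subsection{Height orders}

It is convenient to extend a lifting to curves that are not generic.

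\begin{definition}
A \emph{height order} on $L$ assigns a linear order $\succ_\gamma$ to each fibre $\gamma^{-1}(z)$ of each representative of $L$, so that:
\begin{itemize}
\item[(H1)] if $\gamma^t$ is a homotopy and $(x_t,y_t)$ is a continuous family of double points of $\gamma^t$, then $x_0\succ y_0$ if and only if $x_1\succ y_1$;
\item[(H2)] the orders are preserved by diffeomorphisms and destabilizations.
\end{itemize}
For a homotopy class in a fixed surface we require only (H1).
\end{definition}

The next lemma is a form of the description of crossing tribes in~\cite{Nct}.

\begin{lemma}\label{lem:height}
Restriction to generic curves is a bijection between height orders and liftings, both for a flat virtual link and in a fixed surface.
\end{lemma}

\begin{proof}
A crossing that survives a move is a continuous family of double points. The two crossings of a second move are joined through the tangency, and the three crossings of a third move come from a triple point. Hence a height order restricts to a lifting.

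Conversely, fix a lifting and consider a family as in (H1) whose ends are crossings of generic curves. After reparametrization, $x_t=x$ and $y_t=y$ are constant. Put the homotopy in general position subject to $\gamma^t(x)=\gamma^t(y)$. Then the velocities at $x$ and $y$ never vanish, and they are collinear at finitely many moments. Between these moments the homotopy is a sequence of flat moves which the marked crossing survives.

Near such a moment $t_0$, the two branches have the form $v=0$ and $v=u(u-t+t_0)$ in local coordinates, with the marked point at $u=0$. Replace this part of the homotopy by an isotopy that keeps the small bigon open. The isotopy carries the marked crossing to the other corner of the bigon, and the same branch is on top at both corners. So the upper branch is the same at both ends of the family.

Every double point becomes a crossing after a small perturbation. We therefore get a well-defined antisymmetric relation on all double points, and it satisfies (H1) and (H2). Three points of one fibre can be perturbed into the triangle of a third move, so the relation is transitive.
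\end{proof}

\subsection{Periodic links}

\begin{definition}\label{def:periodic}
A representative $(F,\gamma)$ is \emph{periodic} if there are a prime $q$, a diffeomorphism $\sigma$ of $F$ with $\sigma^q=\id$, and a map $r\ne\id$ that rotates each circle $S_i$ by a multiple of $1/q$, such that
\[
\sigma\gamma=\gamma r .
\]
A flat virtual link is \emph{periodic} if it has a periodic representative.
\end{definition}

If some component is a proper power in $\pi_1(F)$, the link is periodic with $\sigma=\id$. If a Gauss diagram has a nontrivial automorphism preserving each circle, the link is periodic, because the automorphism extends to the Carter surface.

\begin{proposition}\label{prop:necessity}
A periodic link cannot be lifted.
\end{proposition}

\begin{proof}
Let $\sigma\gamma=\gamma r$, and choose $x\in S$ with $rx\ne x$. The component $F_1$ of $F$ containing $\gamma(x)$ is $\sigma$-invariant.

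We may assume that $\sigma$ has a fixed point $z\in F_1$. Otherwise, remove from $F_1\setminus\gamma$ an orbit of $q$ disjoint disks, and glue in equivariantly a sphere with $q$ holes that are permuted by a rotation. The new pair destabilizes to the old one, and the poles of the sphere are fixed.

Drag a short arc around $x$ until $x$ is mapped to $z$, and apply the translates of this homotopy near the points $r^jx$. The curve remains equivariant, and now the whole orbit of $x$ lies in $\gamma^{-1}(z)$.

Suppose there is a height order. By (H2), $u\succ_\gamma v$ implies $u\succ_{\sigma\gamma}v$, that is, $u\succ_{\gamma r}v$. Since $r$ is isotopic to the identity, (H1) gives $ru\succ_\gamma rv$. So $r$ fixes the highest point of the orbit of $x$, a contradiction.
\end{proof}

\section{Projections to the minimal surface}\label{sec:projections}

\subsection{Reductions}

Call a link \emph{essential} if, in every representative, the surface is connected and no component is null-homotopic. Every nontrivial flat knot is essential. In this section $L$ is an essential link.

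Let $(F,\gamma)$ represent $L$. Let $Y$ be either $F$ or $F\setminus\{p\}$, where $p\notin\gamma$. A \emph{reduction in $Y$} is a pair $(\gamma',c)$, where $\gamma'$ is homotopic to $\gamma$ in $Y$, and $c\subset Y\setminus\gamma'$ is a simple closed curve that is noncontractible in $F$. The genus of $F_c$ is then smaller than that of $F$. The representative is \emph{irreducible} if it has no reduction in $F$. The sphere does not carry $L$, so representatives on the torus are irreducible.

If $F$ has genus at least $2$, give $Y$ a complete hyperbolic metric of finite area. We denote geodesic representatives by a star. They exist for all the curves in question, since these are noncontractible in $F$.

\begin{lemma}\label{lem:geodesic}
\begin{enumerate}
\item Let $(\gamma',c)$ be a reduction in $Y$. Then $c^*\cap\gamma^*=\emptyset$, and a compactly supported isotopy of $Y$ takes $c$ to $c^*$ and takes $\gamma'$ to a curve homotopic to $\gamma^*$ in $Y\setminus c^*$.
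\item If there is a reduction in $Y$, then there is a reduction $(\gamma^*,b)$ with $b$ geodesic such that, for every reduction $(\gamma',c)$ in $Y$, the geodesics $b$ and $c^*$ are equal or disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After an isotopy, $c=c^*$. The lifts of $c$ cut the hyperbolic plane into convex regions. A lift of $\gamma'_i$ lies inside one closed region $R$ and is invariant under a hyperbolic deck transformation. This transformation preserves $R$, so its axis lies in $R$.

If the axis were a boundary line of $R$, then $\gamma'_i$ would be homotopic in $Y\setminus c$ to a power of a parallel copy of $c$. It would then be null-homotopic in $F_c$, which is excluded. So the axis lies in the interior of $R$, and the straight-line homotopy to the axis projects into $Y\setminus c$.

2. Let $N$ be a thin regular neighbourhood of $\gamma^*$. By the first part, some component $R$ of $F\setminus N$ contains a noncontractible curve. Suppose every boundary curve of $R$ bounds a disk in $F$. Such a disk cannot contain a component of $\gamma^*$, so it contains $R$, which is impossible. Hence some boundary curve $b_0$ of $R$ is noncontractible, and $(\gamma^*,b_0)$ is a reduction.

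Put $b=b_0^*$. It misses $\gamma^*$ by the first part. Any $c^*$ as in the statement misses $N$ once $N$ is thin enough, and thinning $N$ does not change the isotopy class of $b_0$. So $b$ and $c^*$ are equal or disjoint.
\end{proof}

The following flat analogue of G.~Kuperberg's theorem~\cite{Kup} is known~\cite{IMN,Fr}. We include the proof because its scheme is used again below.

\begin{proposition}\label{prop:unique}
Any two irreducible representatives of $L$ are related by a diffeomorphism and a homotopy.
\end{proposition}

\begin{proof}
We show by induction on the genus that all maximal sequences of reductions of $(F,\gamma)$ have the same result. By Lemma~\ref{lem:geodesic}, we may assume that the first step is $(\gamma^*,c^*)$. If $c^*\ne b$, then each of $F_{c^*}$ and $F_b$ either destabilizes to, or coincides with, the surface obtained by cutting along both curves and capping. A destabilization along a contractible curve does not change the pair up to diffeomorphism. By induction, $(F_{c^*},\gamma^*)$ and $(F_b,\gamma^*)$ give the same result. This result is therefore unchanged by homotopies, diffeomorphisms and destabilizations.
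\end{proof}

Fix an irreducible representative $(\Sigma,\gamma^0)$. We call it the \emph{minimal representative}, and $\Sigma$ the \emph{minimal surface}.

\begin{lemma}\label{lem:rigid}
Suppose that $L$ is not periodic, $F$ has genus at least $2$, and there is no reduction in $Y$. If $f$ is a diffeomorphism of $Y$ and $f\gamma$ is homotopic to $\gamma$ in $Y$, then $f$ is isotopic to the identity of $Y$.
\end{lemma}

\begin{proof}
Every simple closed geodesic of $Y$ is noncontractible in $F$, so it meets $\gamma^*$. Thus $\gamma$ fills $Y$. The length function of a filling multicurve is proper on Teichm\"uller space~\cite{Ker}, so its stabilizer in the mapping class group is finite.

If the class of $f$ is nontrivial, some power of it has prime order $q$. By Nielsen realization~\cite{Ker}, this power is represented by an isometry $\sigma$ of some hyperbolic metric on $Y$. The isometry extends over the puncture, if there is one. For the geodesic of this metric we have $\sigma\gamma^*=\gamma^*r$, where $r$ rotates the circles. No component is a proper power, so $r^q=\id$. Also $r\ne\id$, since $\sigma$ cannot fix a geodesic pointwise. Hence $L$ is periodic, a contradiction.
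\end{proof}

\subsection{Markings}

In this subsection we also assume that $L$ is not periodic and that $\Sigma$ has genus at least $2$. Put $G=\pi_1(\Sigma)$.

A \emph{$G$-covering} is a principal $G$-bundle with connected total space. The centre of $G$ is trivial, so a $G$-covering has no nontrivial automorphisms. Isomorphisms of $G$-coverings are thus unique, and we identify isomorphic ones.

\begin{definition}
A \emph{marking} of $(F,\gamma)$ is a $G$-covering $E\to F$ together with a continuous section $s$ over $F\setminus\gamma$.
\end{definition}

Let $W\subset F$ be a compact connected subsurface with $\gamma$ in its interior, and let $\widehat W$ be $W$ capped by disks. A marking of $(\widehat W,\gamma)$ has a unique \emph{extension} to $F$, by which we mean a marking of $(F,\gamma)$ with the same restriction to $W$. To construct it, take the trivial bundle with the unit section outside $W$, and glue along $\partial W$ by matching the sections. The total space is connected because $\pi_1(W)\to\pi_1(\widehat W)$ is onto. The extension is unique because the section trivializes the bundle outside $W$.

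\begin{proposition}\label{prop:markings}
One can assign a marking $(E(F,\gamma),s(F,\gamma))$ to every representative of $L$ so that:
\begin{itemize}
\item[(M1)] every diffeomorphism $f\colon F\to F_1$ is covered by a bundle map $E(F,\gamma)\to E(F_1,f\gamma)$ that takes the section to the section;
\item[(M2)] homotopic curves have the same covering, and for curves homotopic in $F\setminus\{p\}$ the sections have the same value at $p$;
\item[(M3)] the markings of $(F,\gamma)$ and of any destabilization $(F_c,\gamma)$ have the same restriction to $F'$;
\item[(M4)] $E(\Sigma,\gamma^0)$ is the universal covering of $\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the genus $g$ of $F$. Suppose the markings are constructed in all smaller genera. For a reduction $(\gamma',c)$ of $(F,\gamma)$, let $m(\gamma',c)$ be the extension to $F$ of the marking of $(F_c,\gamma')$.

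\emph{Step 1. The covering of $m(\gamma',c)$ is the same for all reductions in $F$. For $p\notin\gamma$, the value of its section at $p$ is the same for all reductions in $F\setminus\{p\}$.}

Let $Y$ be $F$ or $F\setminus\{p\}$. Say that two reductions in $Y$ \emph{agree} if they give the same covering and, in the second case, the same value at $p$. We have agreement in three situations.

(i) Let $f$ be the end of a compactly supported isotopy of $Y$. Then $(\gamma',c)$ agrees with $(f\gamma',fc)$. Indeed, by (M1) in smaller genus, $f$ is covered by a map from $m(\gamma',c)$ to $m(f\gamma',fc)$. Lifting the isotopy gives a map over $f$ from the first covering to itself, which is the identity over $p$. Compose the former map with the inverse of the latter.

(ii) Let $\gamma'$ and $\gamma''$ be homotopic in $Y\setminus c$. Then $(\gamma',c)$ agrees with $(\gamma'',c)$. Choose the collar of $c$ disjoint from the homotopy. By (M2) in smaller genus, the two markings on $F_c$ have the same covering. Their sections coincide on $\partial F'$, and also at $p$ if $p\in F'$. Hence the extensions are glued in the same way. If $p\notin F'$, both values at $p$ are given by the unit section.

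(iii) Let $(\gamma',b)$ and $(\gamma',c)$ be reductions with $b\cap c=\emptyset$. Then $m(\gamma',b)=m(\gamma',c)$. Let $W$ be the component containing $\gamma'$ of the complement of collars of $b$ and $c$. The surface $\widehat W$ either equals $F_c$ or is a destabilization of it, and the same holds for $F_b$. By (M3) in smaller genus, both markings are the extension of the marking of $(\widehat W,\gamma')$.

By (i), (ii) and the first part of Lemma~\ref{lem:geodesic}, any reduction $(\gamma',c)$ agrees with $(\gamma^*,c^*)$. By (iii) and the second part of that lemma, the latter agrees with the fixed reduction $(\gamma^*,b)$. This completes Step 1.

\emph{Step 2. The coverings.} If $(F,\gamma)$ is reducible, let $E(F,\gamma)$ be the covering of Step 1. Otherwise there is a diffeomorphism $F\to\Sigma$ that takes $\gamma$ to the homotopy class of $\gamma^0$. It is unique up to isotopy by Lemma~\ref{lem:rigid}, and we use it to pull back the universal covering. In both cases the covering depends only on the homotopy class of $\gamma$ and is natural under diffeomorphisms. Also (M4) holds.

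\emph{Step 3. The sections.} Consider triples $(F,\gamma,p)$ of genus $g$ with $p\notin\gamma$. If there is a reduction in $F\setminus\{p\}$, it is also a reduction in $F$. We then define $s(F,\gamma)(p)$ to be the value found in Step 1.

For the remaining triples, an \emph{equivalence} $(F,\gamma,p)\to(F_1,\gamma^1,p_1)$ is a diffeomorphism $f$ such that $f(p)=p_1$ and $f\gamma$ is homotopic to $\gamma^1$ in $F_1\setminus\{p_1\}$. Choose one triple in each equivalence class, and choose any point in its fibre over $p$. Transport this point to the other triples of the class by the bundle maps covering equivalences. By Lemma~\ref{lem:rigid}, two equivalences between the same triples are isotopic relative to $p$. Their bundle maps therefore coincide over $p$, and $s$ is well defined.

\emph{Step 4. Verification.} Properties (M1) and (M2) hold by construction. To see that $s$ is continuous, take an open disk $U\subset F\setminus\gamma$ and points $p,p'\in U$. Move $p$ to $p'$ by an isotopy supported in $U$. It fixes $\gamma$, so by (M1) the lifted isotopy takes $s(p)$ to $s(p')$. Hence $s(U)$ is a single sheet over $U$.

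For contractible $c$, property (M3) follows from (M1), since there is a diffeomorphism $F\to F_c$ that is the identity on $F'$. For noncontractible $c$, the pair $(\gamma,c)$ is a reduction in $F\setminus\{p\}$ for every $p\notin\gamma\cup c$. Hence the marking of $(F,\gamma)$ is $m(\gamma,c)$, which gives (M3).
\end{proof}

\begin{theorem}\label{thm:extension}
Let $L$ be an essential nonperiodic link whose minimal surface $\Sigma$ has genus at least $2$. Then every lifting of $\gamma^0$ in $\Sigma$ extends to a lifting of $L$.
\end{theorem}

\begin{proof}
The surface $\Sigma$ is aspherical, so $E(F,\gamma)$ is classified by a map $\rho_{F,\gamma}\colon F\to\Sigma$, unique up to homotopy. By Proposition~\ref{prop:markings}, this homotopy class depends only on the homotopy class of $\gamma$ and is natural under diffeomorphisms. Moreover,
\[
\rho_{F,\gamma}|_{F'}\simeq\rho_{F_c,\gamma}|_{F'},\qquad \rho_{\Sigma,\gamma^0}\simeq\id .
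\]
Induction on the genus now shows that $\rho_{F,\gamma}\circ\gamma$ is homotopic to $\gamma^0$.

By Lemma~\ref{lem:height}, the given lifting is a height order in $\Sigma$. A double point $(x,y)$ of $\gamma$ is also a double point of $\rho_{F,\gamma}\circ\gamma$. Put
\[
x\succ_\gamma y\iff x\succ_{\rho_{F,\gamma}\circ\gamma}y .
\]
This orders each fibre of $\gamma$ linearly. By (H1) in $\Sigma$, the order is unchanged when $\rho_{F,\gamma}$ is changed by a homotopy near $\gamma$. The properties of $\rho$ listed above now give (H1) and (H2), and show that the new height order extends the given one.
\end{proof}

\section{Liftable links}\label{sec:liftable}

\subsection{The general criterion}

\begin{theorem}\label{thm:main}
A flat virtual link can be lifted if and only if it is not periodic.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:necessity}. Let $L$ be nonperiodic. We use induction on the number of components.

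Suppose $L$ has a representative on a disconnected surface. Then $L$ splits into two sublinks. Neither is periodic, since a periodic representative of one, together with any representative of the other, is a periodic representative of $L$. By induction both sublinks have height orders. Putting the first sublink above the second gives a height order on $L$.

So assume that all representatives are connected. No component is a proper power in any representative, and in particular $L$ is essential.

Suppose $\Sigma$ has genus at least $2$. Lift each component in $\Sigma$ by Theorem~\ref{thm:fixed}, and put the $i$-th component above the $j$-th one when $i<j$. This is a lifting in $\Sigma$, and it extends by Theorem~\ref{thm:extension}.

It remains to treat $\Sigma=\R^2/\Z^2$. We may take $\gamma^0_i(t)=t\kappa_i$ with primitive vectors $\kappa_i\in\Z^2$. We claim that these vectors generate $\Z^2$. Otherwise, for some prime $q$, they all lie modulo $q$ on the line spanned by one vector $v$. Then $v\equiv m_i\kappa_i\pmod q$ with $m_i\not\equiv0$. The translation by $v/q$ rotates the $i$-th component by $m_i/q$, so $L$ is periodic, a contradiction.

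Hence there are integers $a_{ij}$ with $\sum_j a_{ij}\,\kappa_j\cdot\kappa_i=1$ for each $i$, where the dot denotes the intersection number. For any representative $(F,\gamma)$ define
\[
\phi_i(\alpha)=\sum_j a_{ij}\,[\gamma_j]\cdot\alpha,\qquad \alpha\in H_1(F,\Z).
\]
Intersection numbers of components are invariants of $L$, so $\phi_i([\gamma_i])=1$. For a double point on $S_i$, put $x\succ y$ if the value of $\phi_i$ on the half from $x$ to $y$ is at least $1$. Order points on different components by the numbers of the components.

Two or three points of a fibre on $S_i$ cut $\gamma_i$ into loops whose values add up to $1$. These values cannot all be at least $1$, and cannot all be at most $0$. So the relation is antisymmetric and has no cycles of length three. Properties (H1) and (H2) are clear.
\end{proof}

\begin{example}
The last construction uses only the integers $a_{ij}$. So it lifts the flat virtual Hopf link, which consists of a meridian and a longitude of the torus. Both components are unknots and cannot be lifted separately. Thus the reduction of the lifting problem to single components, used in~\cite{N} for a fixed surface, fails for virtual links.
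\end{example}

For an essential link, periodicity can be seen in the minimal surface.

\begin{proposition}\label{prop:equivariant}
Let $L$ be essential and periodic. Then its minimal representative is homotopic to a periodic one. If $L$ has a periodic representative with $\sigma=\id$, we can take $\sigma=\id$ on $\Sigma$.
\end{proposition}

\begin{proof}
Take a periodic representative $(F,\gamma)$ of least genus, among those with $\sigma=\id$ in the second case. If $F$ is a torus, the representative is irreducible. Otherwise choose a $\sigma$-invariant hyperbolic metric.

A lift $\tilde\gamma_i$ to the hyperbolic plane satisfies $\tilde\gamma_i(t+1)=g\tilde\gamma_i(t)$ for a deck transformation $g$. A suitable lift of $\sigma$ satisfies $\tilde\sigma\tilde\gamma_i(t)=\tilde\gamma_i(t+k/q)$, where $r$ rotates $S_i$ by $k/q$. Then $\tilde\sigma$ commutes with $g$ and $\tilde\sigma^q=g^k$. So $\tilde\sigma$ translates the axis of $g$ by $k/q$ of its period, and $\sigma\gamma^*=\gamma^*r$.

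Capping an invariant regular neighbourhood of $\gamma^*$ gives another periodic representative. Since the genus is least, all complementary regions of $\gamma^*$ are disks. By Lemma~\ref{lem:geodesic}, $(F,\gamma)$ is irreducible.
\end{proof}

\subsection{Knots}

A flat knot is a \emph{cable} if it has a representative that is a proper power. The unknot is a cable. By Proposition~\ref{prop:equivariant}, a nontrivial flat knot is a cable if and only if $\gamma^0$ is a proper power in $\pi_1(\Sigma)$.

A diagram is \emph{minimal} if it has the least number of crossings among the diagrams of the knot. It is \emph{symmetric} if its Gauss diagram has a nontrivial rotational symmetry. We use the following result of J.~Hass and P.~Scott and of P.~Cahn.

\begin{theorem}[\cite{HS,Cahn}; see also \cite{Fr,Chen}]\label{thm:monotone}
Every diagram of a flat knot can be made minimal by third moves and decreasing first and second moves. Any two minimal diagrams of the knot are related by third moves, and their Carter surfaces have the least genus among all its representatives.
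\end{theorem}

\begin{theorem}\label{thm:knots}
A flat virtual knot can be lifted if and only if it is not a cable and none of its minimal diagrams is symmetric.
\end{theorem}

\begin{proof}
Cables and knots with a symmetric diagram are periodic. By Theorem~\ref{thm:main}, it remains to find a symmetric minimal diagram of a periodic knot that is not a cable.

Every knot on the torus is trivial as a virtual flat knot, so $\Sigma$ has genus at least $2$. By the proof of Proposition~\ref{prop:equivariant}, the knot is a primitive closed geodesic on $\Sigma$, rotated by an isometry $\sigma\ne\id$ of prime order. Its branches through any point are pairwise transverse.

We resolve the multiple points equivariantly. For a free orbit of multiple points, resolve one point generically and copy the resolution. At a fixed point of $\sigma$, use a chart in which geodesics are straight and $\sigma$ is a rotation. Shift each branch to its left by a small distance, which is constant on each orbit of branches and otherwise generic. The branches of one orbit are then tangent to a common circle, so no three of them are concurrent. The other triple points disappear by genericity.

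We obtain a symmetric diagram with one crossing for each pair of intersecting branches of the geodesic. This is the least number of crossings in the homotopy class~\cite{FHS}. By Theorem~\ref{thm:monotone} and Proposition~\ref{prop:unique}, that class contains a minimal diagram. So our diagram is minimal.
\end{proof}

This is a finite test. One reduces a diagram by Theorem~\ref{thm:monotone}, inspects its finite orbit under third moves, and checks whether the curve is a proper power in the Carter surface. If every face of a diagram has at least four sides, then no third or decreasing move applies. Such a diagram is the only minimal diagram of its knot, and its Carter surface is $\Sigma$.

Denote the two branches of a crossing $c$ by $c^+$ and $c^-$, so that their velocities, in this order, form a positive basis. Let $n(c)$ be the intersection number of the half from $c^+$ to $c^-$ with the knot. V.~Turaev's invariant~\cite{T} is $u(t)=\sum_c\operatorname{sign}(n(c))\,t^{|n(c)|}$.

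\begin{corollary}
If the greatest common divisor of the coefficients of $u(t)$ is $1$, the flat knot can be lifted.
\end{corollary}

\begin{proof}
A symmetry of prime order $q$ acts freely on the crossings and preserves $n(c)$. So $q$ divides all the coefficients. In the standard diagram of a cable $\delta^k$, each crossing $c$ of $\delta$ gives $k^2$ crossings of index $k\,n(c)$, and the remaining crossings have index $0$. So $k$ divides all the coefficients.
\end{proof}

In the examples we write Gauss diagrams as cyclic words. To trace a face, travel along the circle and jump along each chord that you meet. Keep the direction after a jump from $c^+$ to $c^-$, and reverse it after a jump from $c^-$ to $c^+$.

\begin{example}\label{ex:symmetric}
Consider the words
\[
A=1^+2^+1^-2^-3^+4^+3^-4^-,\qquad B=1^+2^+1^-2^-3^-4^-3^+4^+ .
\]
Let $e_k$ be the edge that starts at the $k$-th letter. The faces are
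\begin{align*}
A:&\quad e_1e_4e_7e_5^{-1}e_6^{-1}e_7^{-1}e_5e_8e_3e_1^{-1}e_2^{-1}e_3^{-1},\qquad e_2e_8^{-1}e_6e_4^{-1};\\
B:&\quad e_1e_4e_6^{-1}e_8e_3e_1^{-1}e_2^{-1}e_3^{-1},\qquad e_2e_8^{-1}e_5^{-1}e_7e_6e_5e_7^{-1}e_4^{-1}.
\end{align*}
So each word is the only minimal diagram of its knot, and $\Sigma$ has genus $2$.

Let $x_i$ be the homology class of the half from the first occurrence of $i$ to the second. The homology of the graph has basis $[\gamma],x_1,\dots,x_4$. In both cases the faces impose the single relation $e_2+e_6=e_4+e_8$. Hence $x_1,\dots,x_4$ is a basis of $H_1(\Sigma,\Z)$, and
\begin{equation}\label{eq:sum}
[\gamma]=x_1+x_2+x_3+x_4 .
\end{equation}
Neither knot is a cable, and both can be lifted in $\Sigma$. The word $A$ is symmetric and $B$ is not. So, as a virtual flat knot, $B$ can be lifted and $A$ cannot.
\end{example}

\begin{example}
The theorem also covers null-homologous knots, where no homomorphism to $\Z$ gives a cone. Define a permutation of $\Z_{11}$ by $\pi(0)=3$, $\pi(1)=2$, and $\pi(j)=j+2$ otherwise. Write $0^+,\dots,10^+$ in cyclic order, and insert $j^-$ immediately after $\pi(j)^+$.

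The faces correspond to the cycles of $j\mapsto\pi(j)$, of $j\mapsto\pi(j)+1$, and of $j\mapsto\pi(\pi(j)+1)$. A face of the last kind has twice as many sides as the length of its cycle. The first two permutations have no cycles of length at most $3$, and the third has no fixed points. So the diagram is the only minimal one. It is not symmetric, since $\pi(j)-j=3$ only once. The knot is null-homologous, being the difference of the boundaries of the faces of the first two kinds.

A curve $\delta$ filling a surface of genus at least $2$ has at least $3$ crossings, by the Euler characteristic. For primitive $\delta$, any curve homotopic to $\delta^k$ then has at least $3k^2$ crossings~\cite{dGS}. So a nontrivial cable has at least $12$ crossings. Our knot has $11$, and therefore it can be lifted.
\end{example}

\section{Flattable and sibling knots}\label{sec:flattable}

All the diagrams produced by a lifting represent one virtual knot, and such a knot is called \emph{flattable}~\cite{N}. Let $D$ be a flat knot diagram in a surface and $P$ a $\kappa$-cone. Denote by $D_P$ the diagram obtained from $D$ by the rule of Theorem~\ref{thm:fixed}.

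\begin{theorem}\label{thm:flattable}
Let $K$ be a virtual knot and $D$ any minimal diagram of its flat knot. Let $\kappa$ be the class of $D$ in the fundamental group of its Carter surface. Then $K$ is flattable if and only if the flat knot is not periodic and $K$ is represented by $D_P$ for some $\kappa$-cone $P$.
\end{theorem}

\begin{proof}
A lifting of the flat knot restricts to a lifting in the Carter surface of $D$. So necessity follows from Proposition~\ref{prop:necessity} and Theorem~\ref{thm:fixed}. Conversely, a nonperiodic knot is essential, and the Carter surface of $D$ is its minimal surface, of genus at least $2$. A cone gives a lifting in this surface, and the lifting extends by Theorem~\ref{thm:extension}.
\end{proof}

Two knots are \emph{siblings} if the diagrams of each are sent to diagrams of the other by a functorial map that switches crossings. Any two liftings of one flat knot give siblings~\cite[Section 4.4]{N}: one forgets the crossing data and lifts again.

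\begin{corollary}
If the Carter surface of a flat knot diagram has exactly one face, then every choice of over- and undercrossings in it gives a flattable virtual knot. All these knots are siblings.
\end{corollary}

\begin{proof}
Let the diagram have $m$ crossings. Its face has $4m$ sides, so it is the only minimal diagram. The face passes along every edge once in each direction. Hence $H_1(\Sigma,\Z)$ has a basis consisting of $[\gamma]$ and one half at each crossing. In particular, the knot is not a cable.

A symmetry of prime order $q$ would act freely on a regular neighbourhood $N$ of the curve. The quotient would have one boundary circle. This circle is null-homologous, so it would lift to $q$ boundary circles of $N$, whereas $N$ has only one. Thus the knot is not periodic.

Finally, a homomorphism $\phi$ with $\phi([\gamma])=1$ can take the value $0$ or $1$ on each basic half independently. The corresponding cones give all $2^m$ choices.
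\end{proof}

The three-crossing example of~\cite{N} is the case $m=3$.

\begin{corollary}
There is a slice virtual knot with a sibling that is not slice.
\end{corollary}

\begin{proof}
Take the nonperiodic flat knot $B$ of Example~\ref{ex:symmetric}. By~\eqref{eq:sum}, any integers $\phi(x_1),\dots,\phi(x_4)$ with sum $1$ define a cone, and hence a lifting of $B$. In this lifting, the first occurrence of $i$ is the upper branch exactly when $\phi(x_i)\ge1$.

For the values $(1,0,1,-1)$, the upper branches are $1^+,2^-,3^-,4^+$. An oriented saddle between $e_4$ and $e_8$ splits the diagram into two components, with words $1^+2^+1^-2^-$ and $3^-4^-3^+4^+$. A second Reidemeister move removes the crossings of each. So this knot, which is of Kishino type, is slice.

For the values $(1,1,0,-1)$, the upper branches are $1^+,2^+,3^+,4^+$, so all crossings are positive. Each chord is linked with exactly one other chord, so the odd writhe is $4$. The odd writhe of a slice knot vanishes~\cite{R,BCG}, and hence this knot is not slice.

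The two knots are liftings of the same flat knot, so they are siblings.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item The condition in Theorem~\ref{thm:flattable} is algebraic, and we do not know how to check it in general. Is there an algorithm that decides which choices of over- and undercrossings in a minimal diagram come from a cone?

\item The construction above gives $14$ of the $16$ choices for the diagram $B$. Are the ascending and the descending ones flattable?

\item The proof of Proposition~\ref{prop:markings} involves free choices. Describe all extensions of a given lifting from the minimal surface to the virtual diagrams.
\end{enumerate}

\end{document}
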